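\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OS}{\Omega_{\mathrm S}}
\newcommand{\OF}{\Omega_{\mathrm F}}
\newcommand{\PS}{P_{\mathrm S}}
\newcommand{\PF}{P_{\mathrm F}}
\newcommand{\TS}{T_{\mathrm S}}
\newcommand{\TF}{T_{\mathrm F}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of rapid mixing\\ for the flip Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flip chain of Mahlmann and Schindelhauer is a random walk on connected
regular graphs, in which two adjacent vertices try to exchange a neighbour at
each step. Cooper, Dyer, Greenhill and Handley proved that, for even degree
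$\Delta\geq4$ and $n\geq8$ vertices, its mixing time is at most
$480\,\Delta^{35}n^{15}(\Delta n\log(\Delta n)+\log(\varepsilon^{-1}))$.
We give a short proof of their theorem, with $38\,\Delta^{30}n^{14}$ in place
of $480\,\Delta^{35}n^{15}$. Like them, we start from the known bound for the
switch chain. The simplification comes from one intermediate move, which slides
a vertex from one edge to another. This move deals both with switches of distant
edges and with switches that change the number of components.

\bigskip
\noindent\emph{Keywords:} Markov chain; mixing time; flip chain; connected
regular graph
\end{abstract}

\section{Introduction}

A standard way to sample a regular graph is to apply random \emph{switches}.
A switch replaces two disjoint edges $ab,cd$ by two non-edges $ac,bd$, and so
preserves all degrees. Cooper, Dyer and Greenhill~\cite{CDG,corr} showed that
the resulting Markov chain mixes in polynomial time.

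For maintaining a peer-to-peer network, switches have two defects: the two
edges may be far apart, and the network may fall into pieces. Mahlmann and
Schindelhauer~\cite{MS} therefore proposed the \emph{flip}, which is a switch in
which $bc$ or $ad$ is an edge. Flips are local and preserve connectivity.

Cooper, Dyer, Greenhill and Handley~\cite[Theorem~1.1]{CDGH} bounded the mixing
time of the flip chain by transferring the bound for the switch chain, at the
cost of a factor $480\,\Delta^{12}n^7$. Our purpose is to give a simpler proof
of their theorem. It yields the following slightly stronger statement.

\begin{thm}\label{thm:main}
Let $\Delta\geq4$ be even and let $n\geq\max\{8,\Delta+1\}$. The flip chain on
the connected $\Delta$-regular graphs with $n$ vertices has mixing time at most
\[
 38\,\Delta^{30}n^{14}\left(\Delta n\log(\Delta n)+\log(\varepsilon^{-1})\right).
\]
The passage from the switch chain to the flip chain accounts for a factor of
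$38\,\Delta^{7}n^{6}$ in this bound.
\end{thm}

Apart from textbook facts on Markov chains, the only result we quote is the
bound for the switch chain, which is also the starting point of~\cite{CDGH}.
Section~\ref{sec:slides} defines slides and simulates them by flips.
Section~\ref{sec:connected} uses slides to simulate switches between connected
graphs. Section~\ref{sec:disconnected} treats disconnected graphs and ends with
the proof of Theorem~\ref{thm:main}. First we review earlier work and collect
some preliminaries.

\subsection{Notation, terminology and history}

Graphs are simple. Let $\OS$ be the set of $\Delta$-regular graphs on
$[n]=\{1,\ldots,n\}$, and let $\OF$ consist of the connected ones. We assume
that $n\geq\Delta+2$, since otherwise there is only one state. An \emph{arc} is
an oriented edge, and
\[ M=\Delta n \]
is the number of arcs of a graph in $\OS$. We write $G+e$ and $G-e$ for
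insertion and deletion of an edge, performed from left to right. We regard a
switch as an unordered pair $\{G,G'\}\subseteq\OS$ with
\begin{equation}\label{eq:switch}
 G=K+ab+cd,\qquad G'=K+ac+bd,
\end{equation}
where $a,b,c,d$ are distinct and $K$ contains none of $ab,cd,ac,bd$. Exchanging
the names $a$ and $d$ interchanges $G$ and $G'$, while the relabellings
$(a\,b)(c\,d)$ and $(a\,c)(b\,d)$ fix both. The switch is \emph{connected} if
$G,G'\in\OF$.

The flip chain was shown to be ergodic in~\cite{MS}. Feder, Guetz, Mihail and
Saberi~\cite{FGMS} obtained the first polynomial bound on its mixing time, by
comparison with the switch chain, and this bound was greatly reduced
in~\cite{CDGH}. Allen-Zhu et al.~\cite{ABLMO} and Giakkoupis~\cite{Gia} showed
that flips quickly produce an expander when the degree is large enough. Their
results do not concern the distance from the uniform distribution.

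Several of our ingredients come from this earlier work. The plan of comparing
with the switch chain, and of representing a disconnected graph by a connected
one, is due to~\cite{FGMS}. Our rings, and the way we decode them, are the
chaining construction and unchaining algorithm of~\cite{CDGH}, where the
construction is credited to~\cite{FGMS}. Reversing a path one vertex at a time
is the ``long-flip'' of~\cite{CDGH}, and the moves in our Case~2 extend the
``triangle-breaking flips'' of that paper.

What is new is the use of slides as the common unit of simulation, together
with two choices. In Section~\ref{sec:connected} we work along the shorter of
two possible paths. This leaves two brief cases, with no detours and no need to
recover a path from an intermediate state. In Section~\ref{sec:disconnected} we
use slides to link all the ways of joining two components. This replaces the
auxiliary switches of~\cite{CDGH}, the thirteen roles counted separately there,
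and the extremal bound on 2-edge-cuts.

\subsection{Graph-theoretical preliminaries}

Call two arcs \emph{consecutive} if they are $(u,v)$ and $(v,w)$, in either
order, with $u\neq w$.

\begin{lem}\label{lem:graph}
Let $A$ be a connected $\Delta$-regular graph, where $\Delta\geq4$ is even.
\begin{enumerate}
\item[\emph{(i)}] Deleting one edge from $A$ leaves a connected graph.
\item[\emph{(ii)}] Any two arcs of $A$ are linked by a sequence of arcs, each
consecutive to the next.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) failed, some component would have exactly one vertex of odd degree. For
(ii), two arcs entering $v$ are both consecutive to $(v,w)$, where $w$ is a
third neighbour of $v$. Every arc leaving $v$ is consecutive to an arc entering
$v$. So all arcs at $v$ are linked, and (ii) follows as $A$ is connected.
\end{proof}

\begin{lem}\label{lem:path}
If the switch \eqref{eq:switch} is connected, then $K$ contains a path from $b$
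to $c$ or a path from $a$ to $d$.
\end{lem}

\begin{proof}
Suppose not. As $G$ is connected, $K$ has a path from $\{a,b\}$ to $\{c,d\}$,
whose ends must be $a,c$ or $b,d$. As $G'$ is connected, $K$ has a path from
$\{a,c\}$ to $\{b,d\}$, whose ends must be $a,b$ or $c,d$. In all four cases the
two paths share an end, and together they connect $b$ to $c$ or $a$ to $d$.
\end{proof}

\subsection{Canonical paths}

We use the following facts from~\cite[Chapters 12 and 13]{LP}. Let $P$ be a
symmetric transition matrix on a finite set $\Omega$, with eigenvalues
$1=\lambda_0\geq\lambda_1\geq\cdots\geq\lambda_{\min}$. Then
$T=(1-\lambda_1)^{-1}$ is the least constant such that
\begin{equation}\label{eq:poincare}
 \min_{\mu\in\mathbb R}\,\sum_{x\in\Omega}(f(x)-\mu)^2
 \leq T\sum_{\{x,y\}\subseteq\Omega}P(x,y)\,(f(x)-f(y))^2
 \quad\text{for all } f:\Omega\to\mathbb R.
\end{equation}
The \emph{mixing time} $\tau(\varepsilon)$ is the least number of steps after
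which the chain is within total variation distance $\varepsilon$ of uniform,
from every initial state. If
$\lambda_*=\max\{\lambda_1,|\lambda_{\min}|\}<1$ and $T_*=(1-\lambda_*)^{-1}$,
then
\begin{equation}\label{eq:mixing}
 (T_*-1)\log\frac1{2\varepsilon}\ \leq\ \tau(\varepsilon)\ \leq\
 \left\lceil T_*\log\frac{|\Omega|}{\varepsilon}\right\rceil .
\end{equation}

By a \emph{move} we mean any object with two \emph{ends} in $\Omega$. Different
moves may have the same ends. For a set $\mathcal A$ of moves, let
$D_f(\mathcal A)$ be the sum of $(f(x)-f(y))^2$ over its members, where $x,y$
are the ends of the member. Suppose that the ends of each move in $\mathcal A$
are linked by a \emph{simulation path} of at most $\ell$ distinct moves from a
set $\mathcal B$, and that each move of $\mathcal B$ lies on at most $\rho$ of
these paths. The Cauchy--Schwarz inequality, applied along each path, gives
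\begin{equation}\label{eq:compare}
 D_f(\mathcal A)\leq \ell\rho\,D_f(\mathcal B).
\end{equation}
This is the comparison argument of Diaconis and Saloff-Coste~\cite{DSC}.

\subsection{The switch and flip Markov chains}

A step of the \emph{switch chain} on $\OS$ selects a uniformly random pair of
disjoint edges and a uniformly random perfect matching of their four ends. The
matching replaces the pair unless this would create a repeated edge. The number
of pairs of disjoint edges is
$\binom{M/2}{2}-n\binom{\Delta}{2}=M(M-4\Delta+2)/8$, which is at least $M^2/16$
because $n\geq8$. So the transition matrix $\PS$ is symmetric, and
\begin{equation}\label{eq:PS}
 \PS(G,G')\leq\frac{16}{3M^2}\qquad\text{for every switch }\{G,G'\}.
\end{equation}

A step of the \emph{flip chain} on $\OF$ selects one of the $\Delta^3n$ walks
$(a,b,c,d)$ of length three, uniformly at random. If the four vertices are
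distinct and $ac,bd$ are non-edges, then $ac,bd$ replace $ab,cd$. Otherwise the
graph is unchanged. The new graph is connected, since after a flip it contains
the paths $(a,c,b)$ and $(c,b,d)$. For the switch \eqref{eq:switch}, the
transition probability in either direction is $2j/(\Delta^3n)$, where $j$ of
the pairs $bc,ad$ are edges of $K$. So the transition matrix $\PF$ is symmetric,
and
\begin{equation}\label{eq:PF}
 \PF(G,G')\geq\frac{2}{\Delta^2M}\qquad\text{for every flip }\{G,G'\}\subseteq\OF.
\end{equation}
The graph is unchanged whenever $c=a$, so $\PF(G,G)\geq1/\Delta$. Hence the
smallest eigenvalue of $\PF$ is at least $-1+2/\Delta$.

Write $\TS$ and $\TF$ for the values of $T$ for the two chains. We rely on the
following result.

\begin{thm}[Cooper, Dyer and Greenhill~\cite{CDG,corr}]\label{thm:switch}
For $\Delta\geq3$, the lazy switch chain, with transition matrix $(I+\PS)/2$,
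has mixing time at most
$\Delta^{23}n^8(\Delta n\log(\Delta n)+\log(\varepsilon^{-1}))$.
\end{thm}

The lazy chain has $T_*=2\TS$. Letting $\varepsilon\to0$ in the left inequality
of \eqref{eq:mixing} gives $2\TS-1\leq\Delta^{23}n^8$, and so
\begin{equation}\label{eq:TS}
 \TS\leq\Delta^{23}n^8 .
\end{equation}

From now on, fix a function $f:\OF\to\mathbb R$. Let $\cS$ be the set of all
switches, $\cC$ the set of connected switches, and $\cF$ the set of flips
between connected graphs.

\section{Sliding a vertex}\label{sec:slides}

A \emph{frame} is a graph $Y$ on $[n]$ in which one vertex $z$, the
\emph{bead}, has degree $\Delta-2$ and all other vertices have degree $\Delta$.
Let $Y^\circ$ be obtained from $Y$ by deleting the bead and its neighbours. We
can place the bead on any edge $uv$ of $Y^\circ$, obtaining
\[ Y[uv]=Y-uv+uz+zv\ \in\ \OS. \]
If $(u,v,w)$ is a path in $Y^\circ$, then $Y[uv]$ and $Y[vw]$ differ by the flip
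\begin{equation}\label{eq:step}
 u-z-v-w\quad\longleftrightarrow\quad u-v-z-w.
\end{equation}
Thus flips can carry the bead to any edge in the same component of $Y^\circ$.

A \emph{slide} is a pair $(Y,\{e,e'\})$, where $Y$ is a frame, $e$ and $e'$ are
distinct edges in the same component of $Y^\circ$, and $Y[e]$ is connected. Its
ends are $Y[e]$ and $Y[e']$. Both are connected, since flips preserve
connectivity. Let $\cL$ be the set of slides.

\begin{lem}\label{lem:slides}
$D_f(\cL)\leq\frac12\,nM^2\,D_f(\cF)$.
\end{lem}

\begin{proof}
Simulate $(Y,\{e,e'\})$ by carrying the bead along a shortest path from $e$ to
$e'$ in $Y^\circ$. This takes at most $n$ distinct flips of the form
\eqref{eq:step}. Given such a flip, there are four choices for $z$ among its
vertices, and $z$ determines the frame. Indeed, the four changed edges form the
cycle $(z,u,v,w)$, and we recover $Y$ from either end of the flip by replacing
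the path $(u,z,v)$ or $(v,z,w)$ with a single edge. A frame has fewer than
$M/2$ edges, and so fewer than $M^2/8$ slides. Now apply \eqref{eq:compare} with
$\ell=n$ and $\rho=M^2/2$.
\end{proof}

\section{Analysis of connected switches}\label{sec:connected}

\subsection{Simulating a connected switch}

Consider a connected switch \eqref{eq:switch}. By Lemma~\ref{lem:path}, after
applying $(a\,b)(c\,d)$ if necessary, the distance $k=\dist_K(b,c)$ is finite and
\begin{equation}\label{eq:shorter}
 k\leq\dist_K(a,d).
\end{equation}
Fix a shortest path $p=(p_0,\ldots,p_k)$ in $K$ from $p_0=b$ to $p_k=c$. It is
an induced path of $K$. We allow $p$ to pass through $a$ or $d$.

\subsubsection{Case 1: one of $a,d$ has no neighbour on $p$ in $K$}

By symmetry, let this vertex be $a$. In particular, $a$ is not on $p$. We
reverse $p$, using one slide for each of $p_0,\ldots,p_{k-1}$. Put $p_{-1}=d$
and define
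\[
 G_i=K+bd-p_{i-1}p_i+ap_i+cp_{i-1}\qquad(0\leq i\leq k).
\]
Then $G_0=G$ and $G_k=G'$. In general, $G_i$ is obtained from $G$ by replacing
the walk $(a,p_0,\ldots,p_k,d)$ with $(a,p_i,\ldots,p_k,p_{i-1},\ldots,p_0,d)$.
For $0\leq i<k$, let
\begin{equation}\label{eq:Yi}
 Y_i=K+bd-p_{i-1}p_i-p_ip_{i+1}+ap_{i+1}+cp_{i-1}.
\end{equation}
The edge $ap_{i+1}$ is not in $K+bd$, by the assumption on $a$. Neither is
$cp_{i-1}$, since $p$ is induced and $cd\notin K$. Hence $Y_i$ is a frame with
bead $p_i$.

We claim that the walk
\[ (a,p_{i+1},\ldots,p_k,p_{i-1}) \]
of $Y_i$ lies in $Y_i^\circ$. It avoids $p_i$, and the edges from $p_i$ to
$p_{i-1}$ and $p_{i+1}$ have been deleted. None of $a,p_{i+2},\ldots,p_k$ is
adjacent to $p_i$ in $K$. The edge $bd$ cannot join one of these vertices to
$p_i$: it has been deleted if $i=0$, and otherwise neither end would be $b$. The
last two edges in \eqref{eq:Yi} do not contain $p_i$. This proves the claim.

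The first and last edges of the walk give
\[ Y_i[ap_{i+1}]=G_i,\qquad Y_i[cp_{i-1}]=G_{i+1}. \]
So $G_0,G_1,\ldots,G_k$ is a path of $k$ slides from $G$ to $G'$. These slides
are distinct, as their beads are distinct.

\subsubsection{Case 2: both $a$ and $d$ have a neighbour on $p$ in $K$}

Let $ap_i,dp_j\in K$. Since $K$ contains none of $ab,ac,bd,cd$, we have
$1\leq i,j\leq k-1$. If $a$ or $d$ were on $p$, it would be an internal vertex,
and then $\dist_K(a,d)\leq(k-2)+1$, contrary to \eqref{eq:shorter}. So $p$
avoids $a$ and $d$. Moreover, \eqref{eq:shorter} gives $k\leq|i-j|+2$, which
forces $\min\{i,j\}=1$. By symmetry, we may assume that $ap_1\in K$.

The adjacent vertices $b$ and $p_1$ have the same degree in $G$, and $p_2$ is
adjacent to $p_1$ but not to $b$. Hence $b$ has a neighbour $x\neq p_1$ in $G$
which is not adjacent to $p_1$. As $ap_1\in K$, we have $x\neq a$, so $xb\in K$.
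Let
\[
 K^*=K-xb-bp_1+xp_1,\qquad Y=K^*+ab+cd,\qquad Y'=K^*+ac+bd.
\]
Both $Y$ and $Y'$ are frames with bead $b$. The path $(x,p_1,\ldots,p_k)$ avoids
$a$, $b$, $d$ and all neighbours of $b$ in $K^*$. Also $bd\notin Y$ and
$ab\notin Y'$. So $xp_1$ lies in the same component of $Y^\circ$ as $cd$, and in
the same component of $(Y')^\circ$ as $ac$. Now
\[
 Y[xp_1]=G,\qquad Y[cd]=K^*+ab+bc+bd=Y'[ac],\qquad Y'[xp_1]=G',
\]
which gives a path of two distinct slides from $G$ to $G'$.

\subsection{Bounding the congestion}

\begin{lem}\label{lem:connected}
$D_f(\cC)\leq 9n^3\,D_f(\cL)$.
\end{lem}

\begin{proof}
Each path above has at most $n$ slides. We count the connected switches whose
paths contain a given slide. The slide specifies a frame, its bead and two
edges.

In Case~1, choose which of the two edges is $ap_{i+1}$, orient both edges, and
choose $b$ and $d$. There are at most $8n^2$ possibilities. We now know
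$a,b,c,d,p_{i-1},p_i,p_{i+1}$, so \eqref{eq:Yi} determines $K$, and hence the
switch.

In Case~2, the bead is $b$. Choose which edge is $xp_1$, which end of the other
edge is $c$, and whether its remaining end is $d$ or $a$. Then choose the last
unknown vertex of the switch. These at most $8n\leq n^2$ possibilities
determine $K^*$, then $K$, and hence the switch.

The lemma follows from \eqref{eq:compare} with $\ell=n$ and $\rho=9n^2$.
\end{proof}

\section{Disconnected graphs}\label{sec:disconnected}

To use the switch chain we must extend $f$ to $\OS$. We begin with graphs having
two components. Let $W\in\OS$ have components $A$ and $B$. For arcs
$\alpha=(u,v)$ of $A$ and $\beta=(s,t)$ of $B$, call
\[ W(\alpha,\beta)=W-uv-st+us+vt \]
a \emph{join} of $W$. Joins are connected, by Lemma~\ref{lem:graph}(i). Let
$\omega(W)$ be the largest difference between the values of $f$ at two joins
of~$W$.

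\begin{lem}\label{lem:joins}
$\sum_W\omega(W)^2\leq4M\,D_f(\cL)$, where the sum is over all $W\in\OS$ with
exactly two components.
\end{lem}

\begin{proof}
Let $(u,v)$ and $(v,w)$ be consecutive arcs of $A$, and let $\beta=(s,t)$ be an
arc of $B$. Then
\begin{equation}\label{eq:joinframe}
 Y=W-uv-vw-st+us+tw
\end{equation}
is a frame with bead $v$. The graph $Y^\circ$ contains $us$, $tw$ and the
connected graph $B-st$. Also
\[ Y[tw]=W((u,v),\beta),\qquad Y[us]=W((v,w),\beta). \]
So these two joins are the ends of a slide, in which $v$ passes through $B$. The
same holds with the roles of $A$ and $B$ exchanged.

By Lemma~\ref{lem:graph}(ii), we can therefore pass from any join of $W$ to any
other, first changing $\alpha$ and then $\beta$. As $A$ and $B$ have $M$ arcs
in all, at most $M$ distinct slides are needed. For each $W$, take such a path
between two joins which attain $\omega(W)$. Given a slide on this path, choose
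the end of each of its two edges which lies in the same component of $W$ as the
bead. Then \eqref{eq:joinframe} determines $W$. So \eqref{eq:compare} applies
with $\ell=M$ and $\rho=4$.
\end{proof}

Now let $G$ be any $\Delta$-regular graph on a nonempty subset of $[n]$. The
\emph{root} of a component is its largest vertex. List the components as
$H_1,\ldots,H_k$ so that their roots satisfy $v_1<\cdots<v_k$. For each $i$,
choose a neighbour $w_i$ of $v_i$, called the \emph{exit} of $H_i$. Delete the
edges $v_iw_i$ and insert the edges $w_iv_{i+1}$, with indices taken modulo $k$.
We call the result a \emph{ring} of $G$. It is simple and $\Delta$-regular, and
it is connected by Lemma~\ref{lem:graph}(i). The only ring of a connected graph
is the graph itself.

\begin{lem}\label{lem:rings}
Rings have the following properties.
\begin{enumerate}
\item[\emph{(i)}] A graph $X$ on $q$ vertices is a ring of at most $\Delta q$
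graphs.
\item[\emph{(ii)}] Let $X$ be a ring of a disconnected graph $G\in\OS$, and let
$H$ be a component of $G$. Let $R$ be the ring of $G-V(H)$ whose exits agree
with those used for $X$. Then $X$ is a join of $H\cup R$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we show that $X$ and the arc $(w_k,v_1)$ determine $G$. Suppose that we
know the arc $(w_{i-1},v_i)$, where $w_0=w_k$. If $v_i$ is the largest vertex of
$X$, then $i=k$. Otherwise $V(H_i)$ is the set of vertices reachable from $v_i$
in $X-w_{i-1}v_i$ without visiting a vertex larger than $v_i$. This holds
because $H_i-v_iw_i$ is connected, and the only edge of $X-w_{i-1}v_i$ leaving
$V(H_i)$ is $w_iv_{i+1}$, with $v_{i+1}>v_i$. That edge gives the next arc. In
this way we find all the $v_i$ and $w_i$, and hence $G$.

For (ii), let $H=H_i$. We obtain $X$ from $H\cup R$ by replacing the edge
$v_iw_i$ of $H$ and the edge $w_{i-1}v_{i+1}$ of $R$ with $w_{i-1}v_i$ and
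$w_iv_{i+1}$.
\end{proof}

For $G\in\OS$, let $h(G)$ be the ring in which each exit is the largest
neighbour of its root. Our extension of $f$ is $f\circ h$. If $G$ is
disconnected, define
\[ \Phi(G)=\max\,\omega(H\cup R), \]
where $H$ ranges over the components of $G$, and $R$ over the rings of $G-V(H)$.
Put $\Phi(G)=0$ if $G$ is connected. By Lemma~\ref{lem:rings}(i), a graph $W$
with components $A,B$ arises as $H\cup R$ for at most
$\Delta|V(A)|+\Delta|V(B)|=M$ graphs $G$. So Lemma~\ref{lem:joins} gives
\begin{equation}\label{eq:Phi}
 \sum_{G\in\OS}\Phi(G)^2\leq4M^2\,D_f(\cL).
\end{equation}

\subsection{Simulating general switches}\label{sec:general}

Consider any switch \eqref{eq:switch}. Let $X$ and $X'$ be the rings of $G$ and
$G'$ in which each exit is the largest neighbour of its root \emph{in $K$}. With
this choice, forming the rings does not disturb the edges of the switch.

The exits for $X$ and $h(G)$ can differ only when the root is one of $a,b,c,d$,
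and so in at most two components of $G$. By Lemma~\ref{lem:rings}(ii), two rings
of a disconnected graph $G$ which differ in one exit are joins of the same graph
$H\cup R$. The same applies to $G'$, so
\begin{equation}\label{eq:exits}
 |f(h(G))-f(X)|\leq2\Phi(G),\qquad |f(h(G'))-f(X')|\leq2\Phi(G').
\end{equation}
It remains to compare $X$ with $X'$. Call the switch \emph{neutral} if $a,b,c,d$
lie in one component of $G$ and also in one component of $G'$.

\medskip
\noindent\emph{Neutral switches.} Here the components of $G$ and $G'$ have the
same vertex sets, and therefore the same roots and exits. Hence
$X'=X-ab-cd+ac+bd$, and $\{X,X'\}$ is a connected switch.

\medskip
\noindent\emph{Other switches.} By symmetry, we may assume that $ab$ and $cd$
lie in different components $H$ and $J$ of $G$, respectively, and that $H$ has
the smaller root. By Lemma~\ref{lem:graph}(i), the switch merges $H$ and $J$
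into one component, whose root is that of $J$. So $G'$ and $G-V(H)$ have the same
roots. Let $R$ be the ring of $G-V(H)$ with the same exits as $X'$. Then $cd$ is
an edge of $R$, and
\[ X'=(H\cup R)-ab-cd+ac+bd. \]
Thus $X'$ is a join of $H\cup R$. So is $X$, by Lemma~\ref{lem:rings}(ii), and
therefore
\begin{equation}\label{eq:merge}
 |f(X)-f(X')|\leq\Phi(G).
\end{equation}

\subsection{Bounding the congestion}

\begin{lem}\label{lem:general}
$D_{f\circ h}(\cS)\leq28M^4\,D_f(\cL)$.
\end{lem}

\begin{proof}
For a switch $\{G,G'\}$, let $\delta=|f(X)-f(X')|$ if it is neutral, and let
$\delta=0$ otherwise. By \eqref{eq:exits} and \eqref{eq:merge},
\[
 \big(f(h(G))-f(h(G'))\big)^2\leq\big(3\Phi(G)+3\Phi(G')+\delta\big)^2
 \leq27\Phi(G)^2+27\Phi(G')^2+3\delta^2 .
\]
We sum this over all switches. Each graph is an end of at most
$2\binom{M/2}{2}\leq M^2/4$ switches. A connected switch $\{X,X'\}$ arises from
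at most $M$ neutral switches: by Lemma~\ref{lem:rings}(i) there are at most $M$
choices for the end having $X$ as a ring, and the two ends differ in the same
four edges as $X$ and $X'$. Using \eqref{eq:Phi} and Lemma~\ref{lem:connected},
we obtain
\[
 D_{f\circ h}(\cS)\leq\frac{27M^2}{4}\sum_{G\in\OS}\Phi(G)^2+3M\,D_f(\cC)
 \leq\big(27M^4+27Mn^3\big)D_f(\cL).
\]
Finally, $27n^3\leq M^3$.
\end{proof}

\subsection{Completing the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:slides} and~\ref{lem:general} give
$D_{f\circ h}(\cS)\leq14\,nM^6D_f(\cF)$. The function $f\circ h$ agrees with $f$
on $\OF$. Applying \eqref{eq:poincare} to the switch chain, and using
\eqref{eq:PS} and \eqref{eq:PF}, we find that
\begin{align*}
 \min_\mu\sum_{G\in\OF}(f(G)-\mu)^2
 &\leq\min_\mu\sum_{G\in\OS}(f(h(G))-\mu)^2
 \ \leq\ \TS\cdot\frac{16}{3M^2}\,D_{f\circ h}(\cS)\\
 &\leq\TS\cdot\frac{16}{3M^2}\cdot14\,nM^6\cdot\frac{\Delta^2M}{2}
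   \sum_{\{G,G'\}\subseteq\OF}\PF(G,G')\,(f(G)-f(G'))^2 .
\end{align*}
Since $f$ was arbitrary, this shows that
\begin{equation}\label{eq:ratio}
 \TF\leq\tfrac{112}{3}\,\Delta^2nM^5\,\TS\leq38\,\Delta^7n^6\,\TS .
\end{equation}
By \eqref{eq:TS}, we have $\TF\leq38\,\Delta^{30}n^{14}$. The smallest eigenvalue
of $\PF$ is at least $-1+2/\Delta$, so the flip chain has
$T_*\leq\max\{\TF,\Delta/2\}\leq38\,\Delta^{30}n^{14}$. A graph is determined by
its lists of neighbours, so $\log|\OF|\leq M\log n\leq M\log M-1$. The right
inequality of \eqref{eq:mixing} now gives
\[
 \tau(\varepsilon)\leq38\,\Delta^{30}n^{14}
 \left(M\log M+\log(\varepsilon^{-1})\right).\qedhere
\]
\end{proof}

The proof of \eqref{eq:ratio} does not use Theorem~\ref{thm:switch}, so any
better bound for the switch chain carries over. For example, a recent preprint
of Robertson~\cite{Rob} gives mixing time $O(n\log n)$ for the lazy switch chain
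when $\Delta$ is fixed. Combined with \eqref{eq:mixing} and \eqref{eq:ratio}, it
would give $\tau(1/4)=O(n^8\log^2n)$ for the flip chain with fixed even
$\Delta\geq4$. The parity of $\Delta$ matters only in
Section~\ref{sec:disconnected}, through Lemma~\ref{lem:graph}(i). We have not
treated odd degrees, where bridges can occur.

\begin{thebibliography}{99}

\bibitem{ABLMO}
Z.~Allen-Zhu, A.~Bhaskara, S.~Lattanzi, V.~Mirrokni and L.~Orecchia,
Expanders via local edge flips, in \emph{Proc.\ 27th ACM--SIAM Symposium on
Discrete Algorithms} (2016), 259--269.

\bibitem{CDG}
C.~Cooper, M.~Dyer and C.~Greenhill, Sampling regular graphs and a peer-to-peer
network, \emph{Combinatorics, Probability and Computing} \textbf{16} (2007),
557--593.

\bibitem{corr}
C.~Cooper, M.~Dyer and C.~Greenhill, Corrigendum: Sampling regular graphs and a
peer-to-peer network, \texttt{arXiv:1203.6111} (2012), Theorem~1.

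\bibitem{CDGH}
C.~Cooper, M.~Dyer, C.~Greenhill and A.~Handley, The flip Markov chain for
connected regular graphs, \emph{Discrete Applied Mathematics} \textbf{254}
(2019), 56--79; \texttt{arXiv:1701.03856}.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste, Comparison theorems for reversible Markov
chains, \emph{Annals of Applied Probability} \textbf{3} (1993), 696--730.

\bibitem{FGMS}
T.~Feder, A.~Guetz, M.~Mihail and A.~Saberi, A local switch Markov chain on
given degree graphs with application in connectivity of peer-to-peer networks,
in \emph{Proc.\ 47th IEEE Symposium on Foundations of Computer Science} (2006),
69--76.

\bibitem{Gia}
G.~Giakkoupis, Expanders via local edge flips in quasilinear time, in
\emph{Proc.\ 54th ACM Symposium on Theory of Computing} (2022).

\bibitem{LP}
D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, 2nd edition,
American Mathematical Society, 2017.

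\bibitem{MS}
P.~Mahlmann and C.~Schindelhauer, Peer-to-peer networks based on random
transformations of connected regular undirected graphs, in \emph{Proc.\ 17th ACM
Symposium on Parallelism in Algorithms and Architectures} (2005), 155--164.

\bibitem{Rob}
S.~J.~Robertson, Mixing times of switch chains via high-dimensional expansion,
\texttt{arXiv:2610.09506} (2026).

\end{thebibliography}
\end{document}
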